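\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{cmt}{Comment}
\newtheorem*{cmts}{Comments}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\euc}{\mathfrak{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\cB}{\overline{B}}

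\title{The continuum limit of randomly-distributed point defects:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Kupferman, Maor and Rosenthal for
Poisson-distributed point defects, for every dilatation factor and in the entire sub-critical
regime. A sprinkling argument shows that the number of defects met by a path is at most linear in
its length. This yields a single inequality that contains both the positivity and the continuity of
the limit metric. A comparison that treats the random metric and its limit symmetrically then
handles non-uniform distributions and the boundary of the body. The proof uses no large deviation
estimate for distances, no BK inequality and no analysis of geodesics.
\end{abstract}

\tableofcontents

\section{Introduction}

A vacancy in a solid draws the surrounding material towards it, and so shortens distances. A body
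with many vacancies can be modeled by a set $D\subset\R^d$ with the (semi-)metric
\begin{equation}\label{eq:aR}
\mathfrak{g}_R=a_R^2\,\euc,\qquad
a_R(x)=\begin{cases}
\xi & \text{if $x$ is within distance $1/R$ of the center of a defect},\\
1 & \text{otherwise},
\end{cases}
\end{equation}
where $\euc$ is the Euclidean metric and $\xi\in[0,1)$ is the dilatation factor.

The mechanics literature describes a continuous distribution of such defects by a non-metric
connection \cite{Kro81,YG12}. Kupferman, Maor and Rosenthal \cite{KMR} derived this description from
\eqref{eq:aR}. They showed that if the centers form a Poisson process of intensity $R^du(x)$, with
$u$ below the percolation threshold, then $(D,\mathfrak{g}_R)$ converges to a conformally Euclidean
space as $R\to\infty$. Their proof adapts Kesten's large deviation estimates \cite{Ke86} to the
continuum by means of the BK inequality. It goes on to bound the Euclidean length of geodesics, to
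confine approximate geodesics near segments, and to pass from convex bodies to general ones through
inner and outer unions of cubes.

For constant $u$ and $\xi=0$, the limit has since been studied by Gou\'er\'e and Th\'eret, who allow
random and unbounded radii. They prove its positivity in \cite{GT17} by coarse-graining geodesics.
They prove its continuity in \cite{GT22} by combining positivity with a bound on the length of
geodesics and with estimates for greedy paths.

In this paper we prove the whole theorem of \cite{KMR} by a shorter route. Apart from basic
properties of Poisson processes, we quote two classical results: the subadditive ergodic theorem, and
the exponential tail of the size of a sub-critical cluster. The second is used in \cite{KMR} for the
diameter of a cluster rather than its size. Appendix~\ref{app} derives the one form from the other,
so the present proof assumes nothing that the original does not.

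Section~\ref{sec:setting} describes the model and states the theorem, and Section~\ref{sec:sketch}
outlines the argument. Section~\ref{sec:uniform} treats uniform distributions in $\R^d$, and
Section~\ref{sec:proof} treats general distributions in a body $D$.

\section{Setting and main results}\label{sec:setting}

\subsection{Overview of the results and discussion}

In the limit, the defects multiply lengths by a factor $\eta\circ u$ and volumes by a factor
$(\sigma\circ u)^d$, and $\eta<\sigma$ wherever defects are present. Away from the boundaries of the
defects, the Levi-Civita connection of $\mathfrak{g}_R$ is the Euclidean one. Unless $u$ is constant,
this connection does not preserve the limit metric. We refer to \cite[Section 2.1]{KMR} for the
physical interpretation.

Several ideas below come from earlier work. The use of subadditivity, the comparison with constant
intensities through a monotone coupling, and the averaging behind the upper bound on $\eta$ are from
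\cite{KMR}. Comparing two radii by shrinking the balls along a path is the starting point of
\cite{GT22}, which is the work closest to Section~\ref{sec:uniform}. Lemma~\ref{lem:shrink} is a
version of that comparison for all $\xi$, and for $\xi=0$ the positivity and the Lipschitz bound in
Proposition~\ref{prop:eta} are known from \cite{GT17,GT22}. Sprinkling goes back to \cite{ACCFR}
(see also \cite[Section 2.6]{Gri99}), and Lemma~\ref{lem:count} has a lattice counterpart in
\cite[Proposition 5.8]{Ke86}. Cutting a path at its successive exits from balls is standard, and so
is pushing a domain into itself by the segment property.

The simplification has three sources. Lemma~\ref{lem:count} is proved directly, for all paths at
once. Positivity is then a special case of the continuity estimate instead of a prerequisite for it.
Finally, one comparison argument gives both the upper and the lower bound on the distances in $D$.

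\subsection{Notation and definitions}

We write $B(x,r)$ and $\cB(x,r)$ for open and closed Euclidean balls, $\kappa_d$ for the volume of the
unit ball, $d_H$ for the Hausdorff distance, and $D^h$ for the closed $h$-neighborhood of $D$. Paths
are rectifiable. Given a Borel weight $a:\R^d\to[0,1]$, the \emph{$a$-length} of a path $\gamma$ is
$\int_\gamma a\,ds$. For $A\subset\R^d$, we denote by $\bd^A_a(x,y)$ the infimum of the $a$-lengths of
the paths in $A$ from $x$ to $y$, and by $\mu^A_a$ the measure $a^d\Leb_d$ on $A$. Thus $\bd^A_1$ is
the intrinsic Euclidean distance of $A$.

\begin{definition}
A \emph{body} is a compact connected set $D\subset\R^d$ with the segment property: for every point of
$\partial D$ there are an open neighborhood $V$ and a vector $w$ such that $x+tw\in\Int D$ for all
$x\in D\cap V$ and $0<t\le1$.
\end{definition}

Every compact connected $d$-dimensional submanifold with corners is a body. Indeed, near a boundary
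point it has the form $\{\psi_1\ge0,\dots,\psi_k\ge0\}$, where the $\psi_i$ have linearly independent
gradients, and any short $w$ along which all the $\psi_i$ increase will do. So is every compact
connected set that is locally the region above a continuous graph. In particular, re-entrant corners
are allowed.

\subsection{Probabilistic setting}\label{sec:model}

For a locally finite $\omega\subset\R^d$, let $\calS_R=\bigcup_{x\in\omega}\cB(x,1/R)$. As in
\eqref{eq:aR}, the weight $a_R$ equals $\xi$ on $\calS_R$ and $1$ elsewhere. Under $\prob_{u,R}$, the
set $\omega$ is a Poisson process of intensity $R^du(x)\,dx$. The percolation threshold
$u_*=u_*(d)\in(0,\infty)$ is the supremum of the constant intensities for which all the components
of $\calS_1$ are almost surely bounded \cite[Chapter 3]{MR96}. As in \cite{KMR}, a continuous
function $u:D\to[0,u_*)$ is extended to a continuous function $\R^d\to[0,u_*)$. The choice of the
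extension does not matter.

If $\xi>0$, let $D_R=D$, let $\pi_R$ be the identity, and let $\dist^D_R=\bd^D_{a_R}$. If $\xi=0$, let
$\pi_R:D\to D_R$ be the quotient map that identifies points in the same component of $\calS_R$, and
let $\dist^D_R$ be the quotient of $\bd^D_{a_R}$, in which jumps within a class cost nothing. In both
cases $\nu^D_R$ is the image of $\mu^D_{a_R}$ under $\pi_R$, and $D'_R$ is the set of points of $D_R$
with a single preimage.

All the intensities can be realized together. Take a Poisson process $\widehat\omega$ of intensity
$R^d$ on $\R^d\times(0,\infty)$, and let
\begin{equation}\label{eq:coupling}
\omega_u=\{x:(x,t)\in\widehat\omega\text{ for some }t\le u(x)\}.
\end{equation}
Then $\omega_u$ has law $\prob_{u,R}$ and increases with $u$. For a constant $v$, we denote by
$a_{R,v}$ the weight defined by $\omega_v$, and by $\dist_{R,v}$ the corresponding distance in the
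whole of $\R^d$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\xi\in[0,1)$, and let
\[
\sigma(v)=\bigl(e^{-v\kappa_d}+\xi^d(1-e^{-v\kappa_d})\bigr)^{1/d}.
\]
There is a continuous, strictly decreasing function $\eta:[0,u_*)\to(0,1]$ with $\eta(0)=1$,
depending only on $d$ and $\xi$, such that the following hold for every body $D$, every continuous
$u:D\to[0,u_*)$ and every $\e>0$.
\begin{enumerate}
\item Metric convergence:
\[
\lim_{R\to\infty}\prob_{u,R}\Bigl(\sup_{x,y\in D}
\bigl|\bd^D_{\eta\circ u}(x,y)-\dist^D_R(\pi_R(x),\pi_R(y))\bigr|<\e\Bigr)=1.
\]
\item Measure convergence: with $W(D)=\{f\in C(D):\|f\|_\infty\le1,\ \operatorname{Lip}(f)\le1\}$,
\[
\lim_{R\to\infty}\prob_{u,R}\Bigl(\sup_{f\in W(D)}
\Bigl|\int_Df\,d\mu^D_{\sigma\circ u}-\int_{D_R}f\circ\pi_R^{-1}\,d\nu^D_R\Bigr|<\e\Bigr)=1.
\]
\item Length-volume incompatibility: for $0<v<u_*$,
\[
\eta(v)\le e^{-v\kappa_d}+\xi(1-e^{-v\kappa_d})<\sigma(v).
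\]
In particular, $\eta(v)\le\sigma(v)^d<\sigma(v)$ when $\xi=0$.
\item Asymptotic surjectivity:
\[
\lim_{R\to\infty}\prob_{u,R}\bigl(d_H(D,\pi_R^{-1}(D'_R))<\e\bigr)=1.
\]
\end{enumerate}
\end{theorem}

\begin{cmts}
\leavevmode
\begin{enumerate}
\item This is \cite[Theorem 2.2]{KMR}, with the same $u_*$, for a larger class of bodies and with
strict monotonicity. There, too, $\eta$ and $\sigma$ act as factors of length, although the limit
metric is written $(\eta\circ u)\cdot\euc$. Connectedness is needed for the distances to be finite,
and the strict inequality in Part 3 needs $v>0$ because $\eta(0)=\sigma(0)=1$.
\item When $\xi=0$, two identified points need not be connected inside $D\cap\calS_R$, so there is
more than one way to define $\dist^D_R$ on $D_R$. We prove Part 1 simultaneously for the quotient
distance and for $\bd^D_{a_R}$, and hence for every definition between these two.
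\end{enumerate}
\end{cmts}

\section{Sketch of the proof}\label{sec:sketch}

\paragraph{Section~\ref{sec:uniform}:}
After rescaling, defects of constant intensity $r^d$ become balls of radius $r$ around the points of
one Poisson process of unit intensity. Shrinking the radius from $s$ to $r$ costs a path at most
$2(s-r)$ for each ball that it meets. A path of length $k$ meets $O(k)$ balls: by enlarging the balls
slightly and adding $O(k)$ random ones, we can put the whole path inside a cluster that is still
sub-critical, and such clusters are small. Therefore
\[
\eta(s^d)\le\eta(r^d)\le\bigl(1+2K(s-r)\bigr)\,\eta(s^d).
\]
This gives continuity and, at $r=0$, positivity.

\paragraph{Section~\ref{sec:proof}:}
With high probability, the weights $a_R$ and $\eta\circ u$ give nearly the same distances at a small
fixed scale $h$. We cut a path that is short for one weight into steps of size $h$, push the cut
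points into the interior of $D$, and join them by paths that are short for the other weight.
Exchanging the weights gives the reverse bound. The same event gives Part 4, and Part 2 is a variance
computation.

\section{Uniform distribution of point defects}\label{sec:uniform}

\subsection{Rescaling for uniform distributions}

Let $\calP$ be a Poisson process of unit intensity in $\R^d$. For $r\ge0$, let
$\Sigma_r=\bigcup_{c\in\calP}\cB(c,r)$. For a path $\gamma$, define:
\begin{itemize}
\item $\ell_r(\gamma)$, its length for the weight that equals $\xi$ on $\Sigma_r$ and $1$ elsewhere;
\item $\tau_r(\gamma)$, the Euclidean length of its part outside $\Sigma_r$, so that
$\tau_r\le\ell_r$;
\item $N_r(\gamma)$, the number of balls $\cB(c,r)$, $c\in\calP$, that it meets.
\end{itemize}
Let $T_r(x,y)$ be the infimum of $\ell_r$ over the paths from $x$ to $y$. It satisfies the triangle
inequality, it is non-increasing in $r$, and $T_r(x,y)\le T_0(x,y)=|x-y|$.

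The array $T_r(me_1,ne_1)$, $0\le m<n$, is subadditive, stationary, and takes values in $[0,n-m]$.
Since $\calP$ is ergodic under translation by $e_1$ \cite[Proposition 2.6]{MR96}, Kingman's theorem
\cite{Ki73} shows that $T_r(0,ne_1)/n$ converges to a constant, almost surely and in $L^1$. As $T_r$
is $1$-Lipschitz in each variable, the limit may be taken along the reals. We define $\eta$ by
\begin{equation}\label{eq:defeta}
\eta(r^d)=\lim_{t\to\infty}\frac{T_r(0,te_1)}{t}.
\end{equation}
Thus $\eta$ is non-increasing and $\eta(0)=1$.

For $v=r^d>0$, dilation by $Rr$ turns $\omega_v$ into a process of unit intensity, and the defects
into balls of radius $r$. By translation and rotation invariance, $\dist_{R,v}(x,y)$ has the law of
$T_r(0,Rr|x-y|e_1)/(Rr)$. Hence, for fixed $x$, $y$ and $v$,
\begin{equation}\label{eq:pointwise}
\lim_{R\to\infty}\Exp\,\bigl|\dist_{R,v}(x,y)-\eta(v)|x-y|\bigr|=0,
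\end{equation}
the case $v=0$ being trivial.

\subsection{The sub-critical regime}

We use the sharpness of the percolation transition in the following form; see
\cite[Section 10.1]{Pen03}, \cite[Section 3]{Zie18}, or Appendix~\ref{app}.

\begin{theorem}\label{thm:sharp}
Place closed balls of radius $s$ at the points of a Poisson process of constant intensity $\lambda$,
where $\lambda s^d<u_*$. Let $Z$ be the number of balls in the component of their union that contains
the origin, with $Z=0$ if the origin is not covered. Then there are $C,c>0$ such that
$\prob(Z\ge t)\le Ce^{-ct}$ for all $t\ge0$.
\end{theorem}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:count}
Let $s>0$ satisfy $s^d<u_*$. There are a constant $K=K(d,s)$ and an almost surely finite random $M$
such that every path $\gamma$ starting at the origin satisfies
\[
N_s(\gamma)\le K\tau_s(\gamma)+M.
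\]
\end{lemma}

\begin{proof}
Fix $0<\delta\le\min(s,1)$ such that $(1+\delta)(s+\delta)^d<u_*$. Let $\calP'$ be a Poisson process
of intensity $\delta$, independent of $\calP$. Let $\Sigma'$ be the union of the closed balls of
radius $s+\delta$ centered at the points of $\calP\cup\calP'$, and let $Z$ be the number of these
balls in the component of the origin. Theorem~\ref{thm:sharp} applies to $Z$. Let $p>0$ be the
probability that a given ball of radius $\delta/2$ contains a point of $\calP'$.

For an integer $k\ge1$, let $E_k$ be the set of realizations of $\calP$ for which some path $\gamma$
starting at the origin has $\tau_s(\gamma)\le k$ and $N_s(\gamma)\ge Kk$. Fix such a realization and
such a path. Let $z_1,\dots,z_m$ be a maximal collection of points of
$\gamma\setminus\Sigma_{s+\delta}$ at mutual distances at least $\delta$. The balls $B(z_i,\delta/2)$
are pairwise disjoint and do not meet $\Sigma_s$. If $m\ge2$, each of them contains a piece of
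$\gamma$ of Euclidean length at least $\delta/2$. So in every case $m\le2k/\delta$.

With probability $p^m$, each $B(z_i,\delta/2)$ contains a point of $\calP'$. The ball of radius
$s+\delta\ge2\delta$ around such a point covers $B(z_i,\delta)$. By maximality, the balls
$B(z_i,\delta)$ cover $\gamma\setminus\Sigma_{s+\delta}$, so that $\gamma\subset\Sigma'$. Every ball
counted by $N_s(\gamma)$ then belongs, once enlarged, to the component of the origin, and $Z\ge Kk$.
We have shown that
\[
E_k\subset\bigl\{\prob(Z\ge Kk\mid\calP)\ge p^{2k/\delta}\bigr\}.
\]
By Markov's inequality, the event on the right has probability at most $Cp^{-2k/\delta}e^{-cKk}$.
Fix $K$ so large that this is summable in $k$. By the Borel--Cantelli lemma, there is almost surely
a $k_0\ge1$ such that no $E_k$ with $k\ge k_0$ occurs. Given any path $\gamma$ from the origin, take
$k=\lceil\tau_s(\gamma)\rceil+k_0$ to obtain $N_s(\gamma)<K\tau_s(\gamma)+K(k_0+1)$.
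\end{proof}

\subsection{Positivity and continuity of $\eta$}

\begin{lemma}\label{lem:shrink}
If $0\le r\le s$ and $\gamma$ is a path from $x$ to $y$, then
\[
T_r(x,y)\le\ell_s(\gamma)+2(s-r)N_s(\gamma).
\]
\end{lemma}

\begin{proof}
Any family of closed balls defines a distance, through the weight that equals $\xi$ on their union
and $1$ elsewhere. We claim that replacing one ball $B$ of radius $s$ by the concentric ball $B'$ of
radius $r$ increases this distance by at most $2(s-r)$.

A path that misses $B$ is not affected. Otherwise, let $p$ and $q$ be its first and last points in
$B$. The parts before $p$ and after $q$ keep their lengths, and the part between them had length at
least $\xi|p-q|$. Replace that part by the polygon $p,p',q',q$, where $p'$ and $q'$ are the points of
$B'$ nearest to $p$ and $q$. Since $|p'-q'|\le|p-q|$, the polygon has new length at most
$2(s-r)+\xi|p-q|$. This proves the claim.

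Now start with the $N_s(\gamma)$ balls that meet $\gamma$. For this family, the distance from $x$ to
$y$ is at most $\ell_s(\gamma)$. Shrink these balls one at a time, and then add the remaining balls of
$\Sigma_r$, which cannot increase the distance.
\end{proof}

\begin{proposition}\label{prop:eta}
Let $s_0>0$ satisfy $s_0^d<u_*$, and let $K=K(d,s_0)$. For $0\le r\le s\le s_0$,
\begin{equation}\label{eq:key}
\eta(s^d)\le\eta(r^d)\le\bigl(1+2K(s-r)\bigr)\,\eta(s^d).
\end{equation}
In particular, $\eta$ is positive and continuous on $[0,u_*)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a path from $0$ to $te_1$. By Lemma~\ref{lem:count},
\[
N_s(\gamma)\le N_{s_0}(\gamma)\le K\tau_{s_0}(\gamma)+M\le K\ell_s(\gamma)+M.
\]
Insert this in Lemma~\ref{lem:shrink} and take the infimum over $\gamma$:
\[
T_r(0,te_1)\le\bigl(1+2K(s-r)\bigr)T_s(0,te_1)+2(s-r)M.
\]
Dividing by $t$ and using \eqref{eq:defeta} gives \eqref{eq:key}. It follows that
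$r\mapsto\eta(r^d)$ is $2K$-Lipschitz on $[0,s_0]$. The case $r=0$ reads $\eta(s^d)\ge1/(1+2Ks)$.
\end{proof}

\subsection{An upper bound on $\eta$}

Denote by $\eta_0$ the function $\eta$ for $\xi=0$.

\begin{proposition}\label{prop:upper}
For $0\le v<v'<u_*$,
\[
\eta(v')\le\eta(v)-(1-\xi)\bigl(1-e^{-(v'-v)\kappa_d}\bigr)\eta_0(v).
\]
In particular, $\eta$ is strictly decreasing, and Part 3 of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Put $\theta=(1-\xi)(1-e^{-(v'-v)\kappa_d})$. Condition on $\omega_v$, and fix a path $\gamma$ from $0$
to $e_1$. The process $\omega_{v'}\setminus\omega_v$ is independent of $\omega_v$, and its defects
cover a given point with probability $1-e^{-(v'-v)\kappa_d}$. So the expected weight of each
uncovered point of $\gamma$ drops by $\theta$. The Euclidean length of the uncovered part of $\gamma$
is at least $X_R$, the value of $\dist_{R,v}(0,e_1)$ for $\xi=0$. Hence
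\[
\Exp\bigl[\dist_{R,v'}(0,e_1)\mid\omega_v\bigr]\le\int_\gamma a_{R,v}\,ds-\theta X_R.
\]
Take the infimum over $\gamma$, take expectations, and apply \eqref{eq:pointwise}. This proves the
inequality, and strict monotonicity follows because $\eta_0>0$.

The case $v=0$ gives $\eta(v')\le q+\xi(1-q)$ with $q=e^{-v'\kappa_d}\in(0,1)$. By the strict
convexity of $t\mapsto t^d$, we have $(q+\xi(1-q))^d<q+\xi^d(1-q)=\sigma(v')^d$.
\end{proof}

\subsection{Convergence for uniform point distributions}

\begin{proposition}\label{prop:uniform}
Let $U\subset\R^d$ be compact and let $\bar u<u_*$. Under the coupling \eqref{eq:coupling},
\[
\Delta_R=\sup_{0\le v\le\bar u}\ \sup_{x,y\in U}\bigl|\dist_{R,v}(x,y)-\eta(v)|x-y|\bigr|
\]
tends to zero in probability as $R\to\infty$.
\end{proposition}

\begin{proof}
Given $\delta>0$, choose a finite $\delta$-net $F\subset U$. By the continuity of $\eta$, choose also
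$0=v_0\le\dots\le v_m=\bar u$ with $\eta(v_j)-\eta(v_{j+1})\le\delta$. Both $\dist_{R,v}(x,y)$ and
$\eta(v)|x-y|$ are $1$-Lipschitz in $x$ and in $y$, and non-increasing in $v$. Therefore
\[
\Delta_R\le\max_j\max_{x,y\in F}\bigl|\dist_{R,v_j}(x,y)-\eta(v_j)|x-y|\bigr|+\delta(4+\diam U),
\]
and the maximum tends to zero in probability by \eqref{eq:pointwise}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The properties of $\eta$, including Part 3, were established in Section~\ref{sec:uniform}. It remains
to prove Parts 1, 2 and 4.

\subsection{Metric convergence}\label{sec:metric}

The regularity of $\partial D$ enters only through the following lemma.

\begin{lemma}\label{lem:push}
Let $D$ be a body. For every $\e>0$ there is a $(1+\e)$-Lipschitz map $\Phi:\R^d\to\R^d$ such that
$\Phi(x)\in\Int D$ and $\bd^D_1(x,\Phi(x))\le\e$ for all $x\in D$. Moreover, $\bd^D_1$ is bounded on
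$D\times D$.
\end{lemma}

\begin{proof}
Cover $\partial D$ by bounded open sets $V_1,\dots,V_m$ as in the segment property, with vectors
$w_1,\dots,w_m$. For $0<t\le1$, let
\[
\Phi_j(x)=x+t\min\{1,\dist(x,V_j^c)\}\,w_j,\qquad\Phi=\Phi_m\circ\dots\circ\Phi_1,
\]
where $\dist$ is the Euclidean distance. The map $\Phi_j$ fixes the points outside $V_j$, and moves
each point of $D\cap V_j$ along a segment in $D$ to an interior point. So interior points stay
interior, and a boundary point $x$ becomes interior at the first $j$ with $x\in V_j$. The Lipschitz
constant of $\Phi$ is at most $\prod_j(1+t|w_j|)$, and $\bd^D_1(x,\Phi(x))\le t\sum_j|w_j|$. It
suffices to take $t$ small.

For the last assertion take $\e=1$, and choose $h>0$ with $B(\Phi(x),2h)\subset D$ for all $x\in D$.
Since $D$ is compact and connected, there is an $n$ such that any two of its points are joined by a
chain in $D$ with at most $n$ steps, each shorter than $h$. The image of the chain under $\Phi$ spans
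a polygon in $D$. Hence $\bd^D_1\le2+2nh$.
\end{proof}

\paragraph{Step I: Choice of the scale.}
Let $U$ be the closed $5$-neighborhood of $D$, and put
\[
\bar u=\max_Uu,\qquad\rho=\eta\circ u,\qquad\rho_0=\eta(\bar u)>0.
\]
Then $\rho$ is continuous, and $\rho_0\le\rho\le1$ on $U$. Fix $\e\in(0,1/2)$. Take $\Phi$ as in
Lemma~\ref{lem:push}, and so close to the identity that $\rho\circ\Phi<(1+\e)\rho$ on $D$. By
compactness, there is an $h\in(0,\e)$ such that for every $x\in D^h$,
\begin{equation}\label{eq:h}
\cB(\Phi(x),4h)\subset D,\qquad
\rho(\Phi(x))\le(1+\e)\rho(x),\qquad
|\rho-\rho(x)|\le\frac{\e\rho_0}{4}\ \text{ on }\cB(x,4h).
\end{equation}
Let $R\ge1/h$, let $a_R$ be the weight defined by $\omega_u$, and consider the event
\[
G_R=\{\Delta_R\le\e\rho_0h/2\}.
\]
By Proposition~\ref{prop:uniform}, $\prob(G_R)\to1$. The rest of the argument is deterministic and
takes place on $G_R$.

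\paragraph{Step II: Distances at scale $h$.}
We claim that each of the two weights $a\in\{a_R,\rho\}$ satisfies
\begin{equation}\label{eq:local}
\bigl|\bd_a^{\cB(x,3h)}(x,y)-\rho(x)|x-y|\bigr|\le\e h\rho(x)
\qquad\text{for all }x\in D^h,\ y\in\cB(x,2h).
\end{equation}
For $a=\rho$ this follows from the last condition in \eqref{eq:h}.

For $a=a_R$, let $v_-$ and $v_+$ be the minimum and the maximum of $u$ on $\cB(x,4h)$. Since
$1/R\le h$, we have $a_{R,v_+}\le a_R\le a_{R,v_-}$ on $\cB(x,3h)$. A path from $x$ that leaves this
ball has $a_{R,v_-}$-length at least $3h\eta(v_-)-\Delta_R$, and
\[
3h\eta(v_-)-\Delta_R>2h\eta(v_-)+\Delta_R\ge\dist_{R,v_-}(x,y).
\]
So the infimum that defines $\dist_{R,v_-}(x,y)$ may be restricted to paths in the ball. Consequently,
\[
\eta(v_+)|x-y|-\Delta_R\le\bd_{a_R}^{\cB(x,3h)}(x,y)\le\eta(v_-)|x-y|+\Delta_R.
\]
The numbers $\eta(v_\pm)$ are values of $\rho$ on $\cB(x,4h)$, and so differ from $\rho(x)$ by at
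most $\e\rho_0/4$. This gives \eqref{eq:local}.

\paragraph{Step III: Bounding the distortion.}
Let $a$ and $b$ be the weights $a_R$ and $\rho$, in either order. We claim that
\begin{equation}\label{eq:global}
\bd^D_a(x,y)\le\lambda\,\bd^{D^h}_b(x,y)+4\e\quad\text{for all }x,y\in D,
\qquad\text{where }\lambda=\frac{(1+\e)(1+2\e)}{1-\e}.
\end{equation}
Let $\gamma$ be a path in $D^h$ from $x$ to $y$. Set $x_0=x$, and let $x_{i+1}$ be the first point of
$\gamma$ after $x_i$ at Euclidean distance $h$ from $x_i$. The construction stops at some $x_n$ with
$|x_n-y|<h$. The piece of $\gamma$ from $x_i$ to $x_{i+1}$ lies in $\cB(x_i,h)$, so by
\eqref{eq:local} its $b$-length is at least $(1-\e)h\rho(x_i)$.

On the other hand, $|\Phi(x_i)-\Phi(x_{i+1})|\le(1+\e)h$ and $\cB(\Phi(x_i),3h)\subset D$. By
\eqref{eq:local} at the point $\Phi(x_i)$, and by \eqref{eq:h},
\[
\bd^D_a\bigl(\Phi(x_i),\Phi(x_{i+1})\bigr)\le(1+2\e)h\rho(\Phi(x_i))\le\lambda(1-\e)h\rho(x_i).
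\]
Summing over $i<n$ gives $\bd^D_a(\Phi(x),\Phi(x_n))\le\lambda\int_\gamma b\,ds$. The segment from
$\Phi(x_n)$ to $\Phi(y)$ lies in $D$ and has Euclidean length at most $2h\le2\e$. Joining $x$ to
$\Phi(x)$ and $y$ to $\Phi(y)$ costs at most $\e$ each. This proves \eqref{eq:global}.

Using \eqref{eq:global} in both orders, we obtain on $D\times D$
\begin{equation}\label{eq:sandwich}
\lambda^{-1}\bigl(\bd^D_\rho-4\e\bigr)\le\bd^{D^h}_{a_R}\le\bd^D_{a_R}\le\lambda\,\bd^D_\rho+4\e.
\end{equation}
The distance $\dist^D_R(\pi_R(x),\pi_R(y))$ lies between the two middle terms. For $\xi>0$ it equals
the larger one. For $\xi=0$, two identified points of $D$ are joined by a polygon in $\calS_R$, which
has zero $a_R$-length. By \eqref{eq:local}, this polygon cannot reach distance $h$ from its starting
point, so it lies in $D^h$. Every jump allowed in the quotient can therefore be made in $D^h$ at no
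cost.

It follows that, on $G_R$, the supremum in Part 1 is at most $(\lambda-1)\sup\bd^D_1+4\e$. By
Lemma~\ref{lem:push}, this tends to zero with $\e$, which proves Part 1. \qed

\subsection{Measure convergence}

If $\xi=0$, the measure $\mu^D_{a_R}$ is carried by $D\setminus\calS_R$, whose points are not
identified with any others. So for every $\xi$, the random integral in Part 2 equals
$I_R(f)=\int_Df\,a_R^d\,dx$. By the continuity of $u$,
\[
\prob_{u,R}(x\notin\calS_R)=\exp\Bigl(-R^d\int_{B(x,1/R)}u\Bigr)\longrightarrow e^{-u(x)\kappa_d}.
\]
Hence $\Exp\,a_R(x)^d\to\sigma(u(x))^d$, and bounded convergence gives
$\Exp I_R(f)\to\int_Df\,d\mu^D_{\sigma\circ u}$. Since $a_R(x)$ and $a_R(y)$ are independent when
$|x-y|>2/R$,
\[
\Var I_R(f)\le\kappa_d(2/R)^d\Leb_d(D)\qquad\text{for }f\in W(D).
\]
This gives convergence in probability for each $f$. By the Arzel\`a--Ascoli theorem, $W(D)$ has a
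finite $\delta$-net in the supremum norm for every $\delta>0$. Both measures have mass at most
$\Leb_d(D)$, so the supremum in Part 2 exceeds the maximum over the net by at most
$2\delta\Leb_d(D)$. Part 2 follows. \qed

\subsection{Asymptotic surjectivity}

For $\xi>0$ we have $D'_R=D$. Let $\xi=0$, and suppose that the event $G_R$ of
Section~\ref{sec:metric} occurs. For $x\in D$, the ball $\cB(\Phi(x),h)\subset D$ is not contained in
$\calS_R$, because by \eqref{eq:local} its radii have positive $a_R$-length. It therefore contains a
point of $D\setminus\calS_R\subset\pi_R^{-1}(D'_R)$, and this point is within $\e+h<2\e$ of $x$. Hence
$d_H(D,\pi_R^{-1}(D'_R))\le2\e$ on $G_R$, which proves Part 4. \qed

\begin{cmt}
For a manifold with corners, the theorem also holds if no defects are centered outside $D$. Removing
these defects can only increase $a_R$, and it does not change $a_R$ on the balls
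$\cB(\Phi(x),3h)$, which are the only places where the upper bound in \eqref{eq:local} is used for
$a_R$. In Part 2, the pointwise limit is unchanged outside the null set $\partial D$.
\end{cmt}

\appendix
\section{From the diameter of a cluster to its size}\label{app}

Theorem~\ref{thm:sharp} is in the literature, and this appendix serves only to compare inputs. The
result quoted in \cite[Section 5.4]{KMR} is that, for unit balls at intensity $v<u_*$, the component
of the origin has diameter larger than $t$ with probability at most $Ce^{-ct}$. We recall the
standard argument by which this implies Theorem~\ref{thm:sharp}. By scaling, we may take $s=1$ and
$\lambda=v$.

Tile $\R^d$ by closed cubes of side $L\ge2$, indexed by $\Z^d$. Call a cube \emph{crossed} if a path
in $\calS_1$ joins it to the boundary of the concentric cube of side $3L$. These events are
independent for cubes whose indices are congruent modulo $5$. A component that crosses a cube has
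diameter at least $L$, and contains a point of $d^{-1/2}\Z^d$ within distance $2$ of the cube. So a
cube is crossed with probability $q_L=O(L^de^{-cL})$.

Fix a cube that contains the origin. An \emph{animal} is a family of cubes that includes this one
and has connected union. Walking around a spanning tree shows that there are at most $9^{dk}$ animals
with $k$ cubes. Let $k>5^d$. If the component of the origin meets at least $k$ cubes, then all the
cubes that it meets are crossed, so some animal consists of $k$ crossed cubes. This has probability
at most $9^{dk}q_L^{k/5^d}$, which is at most $e^{-k}$ once $L$ is fixed large enough.

Otherwise, the centers of all the balls of the component lie in an animal with $k$ cubes. By the
exponential Markov inequality, the probability that some such animal contains at least $Ak$ Poisson
points is at most $9^{dk}\exp\bigl((e-1)vL^dk-Ak\bigr)$. This is at most $e^{-k}$ for a large constant
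$A$. Hence $\prob(Z\ge Ak)\le2e^{-k}$ for all $k>5^d$. \qed

\end{document}
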